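\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{ter}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\it Proof. }}{\hfill$\Box$\medskip}

\begin{document}

\title{An elementary construction of the Donkin-Koppinen filtration for general linear supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=GL(m|n)$, and let $\Gamma$ be a finitely generated ideal of highest weights of $G\times G$. La Scala and Zubkov proved that the subsupermodule $O_{\Gamma}(K[G])$ of $K[G]$ has a separated decreasing filtration with factors $V_-(\lambda)^*\otimes H^0_-(\lambda)$. We give a short proof of their theorem which uses no homological algebra. For $f\in K[G]$, we expand $f(xty)$ as a Laurent polynomial in a diagonal matrix $t$. The terms of the filtration are defined by the vanishing of coefficients of this polynomial, and the factors are identified by taking leading coefficients. The corresponding theorem for $GL(m)$ is not assumed; it is the case $n=0$ of the proof.
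\end{abstract}

\section*{Introduction}

For a reductive group $G$, a theorem of Donkin \cite{don} and Koppinen \cite{kop} filters the $G\times G$-module $K[G]$ by the modules $V(\lambda)^*\otimes H^0(\lambda)$, one for each dominant weight $\lambda$. La Scala and Zubkov \cite{lz} found the analogue for $G=GL(m|n)$. Here the filtration is decreasing, and it is a filtration of the part $O_{\Gamma}(K[G])$ of $K[G]$ that belongs to a finitely generated ideal $\Gamma$. Their proof starts from the cohomological results of \cite{z}. It uses Hochschild-Serre spectral sequences to show that $G\times G$-supermodules form a highest weight category, and then establishes an $Ext$-criterion for good filtrations over infinite posets. Starting from this theorem, Marko and Zubkov \cite{mz} described $O_{\Gamma}(K[G])$ in terms of the block Gauss decomposition of $G$ and gave bases of the factors. Marko \cite{m} obtained such a description combinatorially, from the action of odd superderivations and the classical bideterminant filtration for $GL(m)$.

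In this note we prove the theorem of La Scala and Zubkov (Theorem \ref{main} below) directly. Write $f(xty)=\sum_{\mu}f_{\mu}(x,y)t^{\mu}$, where $x,y\in G$ and $t$ is diagonal. Each map $f\mapsto f_{\mu}$ commutes with $G\times G$. A leading coefficient $f_{\lambda}$ always lies in $V_-(\lambda)^*\otimes H^0_-(\lambda)$. Conversely, this supermodule is spanned by products of minors and odd coordinates, and each such product is the leading coefficient of a function which can be written down at once. These observations produce the filtration. We do not use Kempf's vanishing theorem, the straightening law, or the theorem of Donkin and Koppinen. The only result taken from representation theory is the labelling of simple supermodules by highest weights, which is needed to state the theorem.

Several ingredients are borrowed. The Gauss coordinates and the functions (\ref{lift}) are those of \cite{mz,m}, and the description of induced supermodules in Lemma \ref{induced} goes back to \cite{z}. Passing to leading terms is modelled on the contractions of Popov \cite{pop} and Grosshans \cite{gr}. Lemma \ref{flag} is classical (see \cite{dep}). We include a short proof of it by leading monomials, a method used in invariant theory by Richman \cite{r}. Our contribution is the argument of Sections 3 and 4, which obtains the filtration from these ingredients alone.

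\section{Preliminary definitions and notations}

Throughout, $K$ is a field and $G=GL(m|n)$. In characteristic two, odd elements of commutative superalgebras are required to have square zero. Elements of $K[G]$ are regarded as functions on $G$, and all identities involving points of $G$ are meant for points over arbitrary commutative superalgebras. The supergroup $G\times G$ acts on $K[G]$ by sending $f$ to the function $g\mapsto f(g_1^{-1}gg_2)$.

Let $T$, $B^+$ and $B^-$ consist of the diagonal, upper triangular and lower triangular matrices. For $\lambda\in X(T)={\bf Z}^{m+n}$ and $b\in B^{\pm}$, put $\lambda(b)=\prod_i b_{ii}^{\lambda_i}$. For $t\in T$ we also write $t^{\lambda}$ for $\lambda(t)$. The relation $\mu\leq\lambda$ means that $\lambda-\mu$ is a sum of roots $\varepsilon_i-\varepsilon_j$ with $i<j$. A weight $\lambda=(\lambda_+|\lambda_-)$ is {\it dominant} if both $\lambda_+\in{\bf Z}^m$ and $\lambda_-\in{\bf Z}^n$ are weakly decreasing. The set of dominant weights is $X(T)^+$, and $X(T)^-=-X(T)^+$.

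Weights of $G\times G$ are ordered as follows: $(\mu,\lambda)\leq(\mu',\lambda')$ if $\mu\geq\mu'$ and $\lambda\leq\lambda'$. The simple $G\times G$-supermodules are the outer tensor products of simple $G$-supermodules. By the classification of the latter \cite{bk,z}, each of them has a largest weight, which lies in $X(T)^-\times X(T)^+$ and has multiplicity one. This weight and the parity of its weight space form the {\it label} of the supermodule, an element of
$$\Lambda=X(T)^-\times X(T)^+\times\{0,1\}.$$
One label is smaller than another if its weight is strictly smaller. An {\it ideal} of a poset is a downward closed subset. It is {\it finitely generated} if it is the smallest ideal containing some finite set. (Ideals of $X(T)^-\times X(T)^+$ are included as the ideals of $\Lambda$ that do not depend on parity.) A supermodule {\it belongs to} an ideal $\Gamma\subseteq\Lambda$ if the labels of all its composition factors lie in $\Gamma$. The largest subsupermodule of $K[G]$ that belongs to $\Gamma$ is denoted by $O_{\Gamma}(K[G])$.

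We realize the induced supermodules $ind^G_{B^-}K_{\lambda}$ and $ind^G_{B^+}K_{-\lambda}$ as
\begin{align*}
H^0_-(\lambda)&=\{h\in K[G]\mid h(bg)=\lambda(b)h(g)\ \mbox{for}\ b\in B^-\},\\
H^0_+(-\lambda)&=\{h\in K[G]\mid h(gb)=\lambda(b)h(g)\ \mbox{for}\ b\in B^+\},
\end{align*}
with $G$ acting by right and by left translations, respectively. Let $g\mapsto g^{\tau}$ be the supertransposition, $(g^{\tau})_{ij}=(-1)^{|i|(|j|+1)}g_{ji}$, where $|i|=0$ for $i\leq m$ and $|i|=1$ otherwise. The Weyl supermodule $V_-(\lambda)$ is $H^0_-(\lambda)^*$ twisted by the automorphism $\sigma(g)=(g^{\tau})^{-1}$. Put
$$E(\lambda)=H^0_+(-\lambda)\otimes H^0_-(\lambda).$$
This is a subsupermodule of $K[G\times G]$ for the action $F(x,y)\mapsto F(g_1^{-1}x,yg_2)$. It consists of all $F$ such that
\begin{equation}\label{semi}
F(xb,b'y)=\lambda(b)\lambda(b')F(x,y)\quad\mbox{for}\ b\in B^+,\ b'\in B^-.
\end{equation}

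Every $g\in G$, with blocks $g_{00},g_{01},g_{10},g_{11}$, factors uniquely as
$$g=u^-(Y)\,d(A,D)\,u^+(Z)=
\begin{pmatrix}1&0\\Y&1\end{pmatrix}
\begin{pmatrix}A&0\\0&D\end{pmatrix}
\begin{pmatrix}1&Z\\0&1\end{pmatrix},$$
where $A=g_{00}$, $Z=A^{-1}g_{01}$, $Y=g_{10}A^{-1}$ and $D=g_{11}-g_{10}Z$. Thus
$$K[G]=K[Y]\otimes K[GL(m)]\otimes K[GL(n)]\otimes K[Z],$$
where $K[Y]$ and $K[Z]$ are the exterior algebras on the entries of $Y$ and $Z$. The value of $A$ at a point $x$ is written $A_x$, and similarly for $D,Y,Z$.

Finally, let $\nu\in{\bf Z}^r$ be weakly decreasing. Fix a list $k_1,\ldots,k_l$ in which each $k$ with $1\leq k<r$ occurs $\nu_k-\nu_{k+1}$ times. Let $I=(I_1,\ldots,I_l)$ and $J=(J_1,\ldots,J_l)$ be lists of subsets of $[r]=\{1,\ldots,r\}$ with $|I_s|=|J_s|=k_s$. Define a function on $GL(r)$ by
$$[I:J]_{\nu}={\det}^{\nu_r}\prod_{1\leq s\leq l}\Delta_{I_s,J_s},$$
where $\Delta_{I_s,J_s}$ is the minor with rows $I_s$ and columns $J_s$. The list $([k_1],\ldots,[k_l])$ is denoted by $\ell$. For $\lambda\in X(T)^+$, the symbols $I,J,\ell$ stand for pairs of such lists, and
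$$[I:J]_{\lambda}=[I_+:J_+]_{\lambda_+}(A)\,[I_-:J_-]_{\lambda_-}(D)\in K[G].$$
If $m=0$ or $n=0$, the corresponding factor is omitted.

\section{Auxiliary results}

The first two lemmas concern polynomials in commuting variables.

\begin{lm}\label{tworows}
Let $p\neq 0$ be a polynomial in $u=(u_1,\ldots,u_r)$ and $v=(v_1,\ldots,v_r)$, homogeneous in $u$ and in $v$, such that $p(u,v+su)=p(u,v)$ for an indeterminate $s$. Let $\prod_j u_j^{a_j}v_j^{b_j}$ be its leading monomial for the lexicographic order with $v_r>u_r>\ldots>v_1>u_1$. Then
$$b_1+\ldots+b_k\leq a_1+\ldots+a_{k-1}\quad\mbox{for}\ 1\leq k\leq r.$$
\end{lm}
\begin{proof}
Since $b_r$ is the degree of $p$ in $v_r$, the coefficient of $v_r^{b_r}$ in $p$ is invariant under $v\mapsto v+su$. Hence so is the coefficient of $u_r^{a_r}v_r^{b_r}$, and induction on $r$ settles the case $k<r$.

Let $k=r$. The substitution preserves the degree in the pair $(u_r,v_r)$, so we may replace $p$ by its component of degree $a_r+b_r$ in this pair. Then $q=p/u_r^{a_r}$ is an invariant polynomial, of degree $\alpha=a_1+\ldots+a_{r-1}$ in $u$ and $\beta=b_1+\ldots+b_r$ in $v$. Subtracting $s^{-1}$ times the first argument from the second, we obtain
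$$q(u+sv,v)=q(u+sv,-s^{-1}u)=s^{\alpha-\beta}q(v+s^{-1}u,-u).$$
The coefficient of $s^0$ on the left is $q\neq 0$, and all exponents of $s$ on the right are at most $\alpha-\beta$. Therefore $\alpha\geq\beta$.
\end{proof}

For $\nu\in{\bf Z}^r$, let $H_r(\nu)$ be the space of all $h\in K[GL(r)]$ with $h(bg)=\nu(b)h(g)$ for lower triangular $b$.

\begin{lm}\label{flag}
If $\nu$ is weakly decreasing, then $H_r(\nu)$ is spanned by the functions $[\ell:J]_{\nu}$. Otherwise $H_r(\nu)=0$.
\end{lm}
\begin{proof}
The functions $[\ell:J]_{\nu}$ clearly lie in $H_r(\nu)$. Let $0\neq h\in H_r(\nu)$. After multiplying by a power of $\det$, we may assume that $h$ is a polynomial in the matrix entries $c_{ij}$. It has degree $\nu_i$ in row $i$, and it is unchanged when a multiple of row $i$ is added to row $i+1$.

Order monomials lexicographically, with $c_{ij}>c_{i'j'}$ if $j>j'$, or if $j=j'$ and $i>i'$. Let $\prod c_{ij}^{a_{ij}}$ be the leading monomial of $h$. Fix $i<r$, and regard $h$ as a polynomial in the entries outside rows $i$ and $i+1$. Lemma \ref{tworows}, applied to the coefficient of $\prod_{e\neq i,i+1}\prod_j c_{ej}^{a_{ej}}$, gives
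$$a_{i+1,1}+\ldots+a_{i+1,k}\leq a_{i1}+\ldots+a_{i,k-1}\quad\mbox{for}\ 1\leq k\leq r.$$
In particular, $\nu_{i+1}\leq\nu_i$. Fill row $i$ of the Young diagram of $\nu$ with $a_{i1}$ ones, then $a_{i2}$ twos, and so on. The inequalities say that all columns are strictly increasing. To a column $j_1<\ldots<j_k$ attach the minor $\Delta_{[k],\{j_1,\ldots,j_k\}}$, whose leading monomial is $c_{1j_1}\cdots c_{kj_k}$. The product of these minors is a function $[\ell:J]_{\nu}$ with the same leading monomial as $h$. Subtract a multiple of it from $h$ and use induction on the leading monomial.
\end{proof}

\begin{lm}\label{induced}
If $\lambda$ is not dominant, then $E(\lambda)=0$. If $\lambda$ is dominant, then $H^0_-(\lambda)$ is spanned by the functions $[\ell:J]_{\lambda}\,q(Z)$, and $H^0_+(-\lambda)$ is spanned by the functions $p(Y)\,[I:\ell]_{\lambda}$, where $p$ and $q$ are monomials.
\end{lm}
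\begin{proof}
Left multiplication by $u^-(Y')$ adds $Y'$ to $Y$ and fixes $A,D,Z$. Left multiplication by $d(b_+,b_-)$ sends $(A,D,Z)$ to $(b_+A,b_-D,Z)$. Hence
$$H^0_-(\lambda)=H_m(\lambda_+)\otimes H_n(\lambda_-)\otimes K[Z],$$
and Lemma \ref{flag} applies. For $H^0_+(-\lambda)$, use right multiplication and exchange rows with columns.
\end{proof}

\begin{cor}\label{weights}
Let $\lambda\in X(T)^+$. Then $E(\lambda)\simeq V_-(\lambda)^*\otimes H^0_-(\lambda)$. All weights of $E(\lambda)$ are at most $(-\lambda,\lambda)$, and its vectors of weight $(-\lambda,\lambda)$ are even.
\end{cor}
\begin{proof}
By Lemma \ref{induced}, $H^0_-(\lambda)$ is finite-dimensional, so $V_-(\lambda)^*$ is $H^0_-(\lambda)$ twisted by $\sigma$. Put $h^{\tau}(g)=h(g^{\tau})$. The anti-automorphism $\tau$ exchanges $B^+$ with $B^-$ and fixes diagonal entries, so $h\mapsto h^{\tau}$ is an even bijection from $H^0_-(\lambda)$ to $H^0_+(-\lambda)$. As $h^{\tau}(g_1^{-1}g)=h(g^{\tau}\sigma(g_1))$, it is an isomorphism $V_-(\lambda)^*\simeq H^0_+(-\lambda)$.

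Under right translations, $[\ell:J]_{\lambda}$ is an even vector of weight at most $\lambda$, and the entries of $Z$ have weights $\varepsilon_{m+j}-\varepsilon_i<0$. So the weights of $H^0_-(\lambda)$ are at most $\lambda$, and the weight $\lambda$ occurs on even vectors only. Twisting by $\sigma$ changes the signs of all weights, and the claim follows.
\end{proof}

\section{Some results about leading terms}

Put $R=K[G\times G]$. For $f\in K[G]$, the function $(x,y,t)\mapsto f(xty)$ on $G\times G\times T$ has a unique finite expansion
$$f(xty)=\sum_{\mu\in X(T)}f_{\mu}(x,y)\,t^{\mu},\qquad f_{\mu}\in R.$$
Replacing $(x,y)$ by $(g_1^{-1}x,yg_2)$ shows that each map $f\mapsto f_{\mu}$ is an even morphism of $G\times G$-supermodules.

\begin{lm}\label{lead}
If $f_{\mu}=0$ for all $\mu>\lambda$, then $f_{\lambda}\in E(\lambda)$. In particular, if $\lambda$ is maximal among the weights with $f_{\lambda}\neq 0$, then $\lambda$ is dominant.
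\end{lm}
\begin{proof}
We check (\ref{semi}) for $F=f_{\lambda}$. It is clear for $b,b'\in T$. If $u$ is upper unitriangular, then
$$f(xuty)=f\bigl(xt(t^{-1}ut)y\bigr)=\sum_{\mu}f_{\mu}\bigl(x,(t^{-1}ut)y\bigr)\,t^{\mu}.$$
Here $f_{\mu}(x,(t^{-1}ut)y)$ is a polynomial in the entries $u_{ij}t_j/t_i$, $i<j$, of $t^{-1}ut$, with constant term $f_{\mu}(x,y)$. Its other terms involve only powers $t^{\nu}$ with $\nu<0$, and they could contribute to the coefficient of $t^{\lambda}$ only for $\mu>\lambda$. Hence $f_{\lambda}(xu,y)=f_{\lambda}(x,y)$. For lower unitriangular $u$, the identity $xtuy=x(tut^{-1})ty$ gives $f_{\lambda}(x,uy)=f_{\lambda}(x,y)$ in the same way. The last statement follows from Lemma \ref{induced}.
\end{proof}

Let $\mathfrak n=\bigoplus_{\mu<0}Rt^{\mu}$. This is an ideal of the superalgebra $R\oplus\mathfrak n$. We say that $f$ has {\it leading term} $Ft^{\lambda}$ if $f(xty)\in(F+\mathfrak n)t^{\lambda}$. Leading terms multiply when functions are multiplied.

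\begin{pr}\label{onto}
Let $\lambda\in X(T)^+$. The function
\begin{equation}\label{lift}
f=p(Y)\,[I:J]_{\lambda}\,q(Z)
\end{equation}
has leading term $\bigl(p(Y)[I:\ell]_{\lambda}\otimes[\ell:J]_{\lambda}q(Z)\bigr)t^{\lambda}$. Consequently, every $F\in E(\lambda)$ equals $f_{\lambda}$ for some $f\in K[G]$ such that $f_{\mu}=0$ unless $\mu\leq\lambda$.
\end{pr}
\begin{proof}
Write $t=d(t_+,t_-)$ and
$$w=u^+(Z_x)\,t\,u^-(Y_y)=
\begin{pmatrix}t_++Z_xt_-Y_y&Z_xt_-\\ t_-Y_y&t_-\end{pmatrix}.$$
The matrices $P=t_+^{-1}Z_xt_-$ and $Q=t_-Y_yt_+^{-1}$ have entries in $\mathfrak n$, and
\begin{align*}
A_w&=t_+(1+PY_y)=(1+Z_xQ)t_+, & Z_w&=(1+PY_y)^{-1}P,\\
D_w&=t_-(1-Y_yZ_w), & Y_w&=Q(1+Z_xQ)^{-1}.
\end{align*}
The entries of $Y_y$ generate a nilpotent ideal, so the inverses of $1+PY_y$, $1+Z_xQ$ and $1-Y_yZ_w$ are finite geometric series. Thus $Y_w$ and $Z_w$ have entries in $\mathfrak n$. Moreover, $A_w=t_+N_+$ and $D_w=t_-N_-$, where the matrices $N_{\pm}$ and their inverses are congruent to $1$ modulo $\mathfrak n$.

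Since $xty=u^-(Y_x)\,d(A_x,D_x)\,w\,d(A_y,D_y)\,u^+(Z_y)$, we get
\begin{align*}
Y_{xty}&=Y_x+D_xY_wA_x^{-1}, & A_{xty}&=A_xt_+N_+A_y,\\
Z_{xty}&=Z_y+A_y^{-1}Z_wD_y, & D_{xty}&=D_xt_-N_-D_y.
\end{align*}
Therefore $p(Y)$ and $q(Z)$ have leading terms $p(Y_x)$ and $q(Z_y)$, and $\det(A)^{\pm1}$ has leading term $(\det A_x\det A_y\,t_1\cdots t_m)^{\pm1}$. For a minor of order $k$, the Cauchy-Binet formula gives
$$\Delta_{I_s,J_s}(A_{xty})=\sum_{|L|=k}\Delta_{I_s,L}(A_x)\,\Delta_{L,J_s}(N_+A_y)\prod_{i\in L}t_i.$$
If $L\neq[k]$, then $\prod_{i\in L}t_i\in t_1\cdots t_k\,\mathfrak n$. So this minor has leading term
$$\Delta_{I_s,[k]}(A_x)\,\Delta_{[k],J_s}(A_y)\,t_1\cdots t_k.$$
The same formulas hold for $D$, with $t_{m+i}$ in place of $t_i$. Multiplying these leading terms proves the first statement. The second follows from it by Lemma \ref{induced}.
\end{proof}

\section{Donkin-Koppinen filtration}

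For an ideal $\pi$ of $X(T)^+$, put
$$C(\pi)=\{f\in K[G]\mid f_{\mu}=0\ \mbox{for all}\ \mu\in X(T)^+\setminus\pi\}.$$
As an intersection of kernels of morphisms, it is a $G\times G$-subsupermodule of $K[G]$.

\begin{pr}\label{step}
If $\lambda$ is a maximal element of $\pi$, then $f\mapsto f_{\lambda}$ induces an isomorphism $C(\pi)/C(\pi\setminus\{\lambda\})\simeq E(\lambda)$.
\end{pr}
\begin{proof}
Let $f\in C(\pi)$. If $f_{\mu}\neq 0$ for some $\mu>\lambda$, then a maximal such $\mu$ is dominant by Lemma \ref{lead}. It therefore lies in $\pi$, contrary to the choice of $\lambda$. So $f_{\lambda}\in E(\lambda)$, again by Lemma \ref{lead}. The map is onto by Proposition \ref{onto}, and its kernel is $C(\pi\setminus\{\lambda\})$ by definition.
\end{proof}

For an ideal $\Gamma$ of $\Lambda$, let $\pi_{\Gamma}=\{\lambda\in X(T)^+\mid(-\lambda,\lambda,0)\in\Gamma\}$. This is an ideal of $X(T)^+$.

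\begin{lm}\label{ident}
We have $O_{\Gamma}(K[G])=C(\pi_{\Gamma})$.
\end{lm}
\begin{proof}
Suppose that $f\in O_{\Gamma}(K[G])$ and $f_{\lambda}\neq 0$, where $\lambda$ is dominant. The even functional $\phi(h)=h_{\lambda}(1,1)$ takes the value $f_{\lambda}(x,y)$ on the translate $g\mapsto f(xgy)$ of $f$. Hence $\phi$ is non-zero on $O_{\Gamma}(K[G])$. Since $\phi$ is a $T\times T$-morphism to $K_{(-\lambda,\lambda)}$, some composition factor of $O_{\Gamma}(K[G])$ has a non-zero even vector of weight $(-\lambda,\lambda)$. The label of this factor lies in $\Gamma$ and is at least $(-\lambda,\lambda,0)$. Thus $\lambda\in\pi_{\Gamma}$, which proves that $f\in C(\pi_{\Gamma})$.

Conversely, let $M\neq 0$ be a finite-dimensional subsupermodule of $C(\pi_{\Gamma})$. Choose $\lambda$ maximal such that $f_{\lambda}\neq 0$ for some $f\in M$. By Lemma \ref{lead}, $\lambda$ is dominant, hence lies in $\pi_{\Gamma}$, and $f\mapsto f_{\lambda}$ is a non-zero morphism $M\to E(\lambda)$. Its image belongs to $\Gamma$ by Corollary \ref{weights}, and its kernel belongs to $\Gamma$ by induction on $\dim M$. So $M\subseteq O_{\Gamma}(K[G])$.
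\end{proof}

\begin{ter}[\cite{lz}, Theorem 5.1]\label{main}
Let $\Gamma$ be a finitely generated ideal of $\Lambda$. There is a chain of $G\times G$-subsupermodules
$$O_{\Gamma}(K[G])=V_0\supseteq V_1\supseteq V_2\supseteq\ldots$$
such that $\bigcap_k V_k=0$ and $V_k/V_{k+1}\simeq V_-(\lambda_k)^*\otimes H^0_-(\lambda_k)$. The sequence $\lambda_0,\lambda_1,\ldots$ lists each element of $\pi_{\Gamma}$ exactly once. If $k<l$, then either $\lambda_k>\lambda_l$ or these weights are incomparable. (When $\pi_{\Gamma}$ is finite, the chain is finite and ends with $0$.)
\end{ter}
\begin{proof}
Put $ht(\lambda)=-\sum_i i\lambda_i$, so that every simple root $\varepsilon_i-\varepsilon_{i+1}$ has height one. Each element of $\pi_{\Gamma}$ is obtained by subtracting simple roots from one of finitely many fixed weights. Hence, for every integer $e$, only finitely many elements of $\pi_{\Gamma}$ have height at least $e$. We can therefore list $\pi_{\Gamma}$ as $\lambda_0,\lambda_1,\ldots$ in order of weakly decreasing height. Then $\lambda_k<\lambda_l$ is impossible for $k<l$. In particular, $\pi_k=\{\lambda_k,\lambda_{k+1},\ldots\}$ is an ideal of $X(T)^+$ in which $\lambda_k$ is maximal.

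Set $V_k=C(\pi_k)$. By Lemma \ref{ident}, $V_0=O_{\Gamma}(K[G])$. By Proposition \ref{step} and Corollary \ref{weights},
$$V_k/V_{k+1}\simeq E(\lambda_k)\simeq V_-(\lambda_k)^*\otimes H^0_-(\lambda_k).$$
If $f\in\bigcap_k V_k$, then $f_{\mu}=0$ for all dominant $\mu$. By Lemma \ref{lead}, the finite set $\{\mu\mid f_{\mu}\neq 0\}$ has no maximal element. It is therefore empty, and $f=0$.
\end{proof}

\begin{rem}\rm
Finite generation is a standing convention in \cite{lz}. Here it is used only to list $\pi_{\Gamma}$; Proposition \ref{step} and Lemma \ref{ident} hold for all ideals. It cannot be dropped from the theorem. Indeed, let $m+n\geq 2$, and suppose that such a chain exists for $\Gamma=\Lambda$. The weight $\lambda=\lambda_0+\varepsilon_1-\varepsilon_{m+n}$ is dominant, and the non-zero function $[\ell:\ell]_{\lambda}$ has weight $(-\lambda,\lambda)$. It lies in some $V_k\setminus V_{k+1}$. Corollary \ref{weights} then gives $\lambda_k\geq\lambda>\lambda_0$, which contradicts the ordering condition.
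\end{rem}

\end{document}
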